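\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\begin{document}

\title{Chains with infinite memory by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Doukhan and Wintenberger on the
existence, the Orlicz moments and the $\tau$-weak dependence of a stationary
solution of $X_t=F(X_{t-1},X_{t-2},\ldots;\xi_t)$. One induction shows that the
effect of starting the recursion a step earlier is bounded by a multiple of a
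probability mass function. Its total mass gives the solution and the moment
bound, and its tail bounds $\tau(r)$. This bound on $\tau(r)$ is optimal, and
the original one follows from it by a union bound.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(\xi_t)_{t\in\Z}$ be independent and identically distributed
(iid). A \emph{chain with infinite memory} is a stationary process such that
\begin{equation}\label{chain}
X_t=F(X_{t-1},X_{t-2},\ldots;\xi_t)\qquad\text{a.s., for all }t\in\Z.
\end{equation}
The main theorem of Doukhan and Wintenberger \cite[Theorem 3.1]{DW} says that
such a process exists when $F$ is a contraction in an Orlicz norm. It also
gives a moment of the solution and an explicit bound on its weak dependence
coefficients $\tau(r)$. Their proof builds a stationary Markov chain of order
$p$ as a limit, takes a second limit in $p$, and then couples both the Markov
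chains and their limit with modified copies.\\

\noindent Other approaches are known for power moments. Doukhan and Truquet
\cite{DT} treat random fields by the contraction principle. On that route $F$
must first act on infinite random sequences, and the dependence bound needs a
further approximation of the fixed point. Wu \cite{Wu11} and Chen and Wu
\cite{CW} study \eqref{chain} through the functional dependence measure of
\cite{Wu05}, which they bound by a convolution recursion in the Lipschitz
coefficients. The paper \cite{CW} is the closest to this one. As we recall it,
it also constructs the solution by backward iteration, and we claim no priority
for that construction. (Our account of the proofs in \cite{DT,Wu11,CW} is from
memory.) Backward iteration is classical for Markov chains
\cite{Letac,DF,WS}. Renewal sequences are a familiar tool for chains of
infinite order \cite{BFG}, and the one used below appears, up to
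normalization, in the recent work of Alquier and Doukhan \cite{AD} on
concentration.\\

\noindent Our point is that a single estimate contains the whole theorem. Let
$X^s$ be the recursion started from zero at time $s$. A three-line induction
gives
\[
\|X^{s-1}_t-X^s_t\|_\Phi\le M\,\P(S=t-s),
\]
where $M$ is a constant and $S$ is the final position of a killed random walk.
Since probabilities sum to one, $X^s_t$ converges as $s\to-\infty$. Since $X^s$
is independent of the past up to time $s$, the remainder of the same series
bounds $\tau$. The proof needs no Markov approximation, fixed point theorem,
generating function or coupled copy of the solution, and $F$ is only evaluated
at finitely supported sequences. It also yields the best possible bound on
$\tau(r)$, which we have not seen stated before.\\

\noindent Section \ref{prel} recalls the definitions and section \ref{results}
states the results. Section \ref{examples} shows optimality on an example. The
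complete proof of the main theorem is in sections
\ref{pfprel}--\ref{pfwd}; it uses no result of the papers above.

\section{Preliminaries}\label{prel}

\subsection{Notation}
The innovations $\xi_t$ take their values in a measurable space $E'$. The state
space $(E,\|\cdot\|)$ is a Banach space, $E^{(\infty)}$ is the set of finitely
supported sequences $(x_j)_{j\ge1}$ in $E$, and
$F:E^{(\infty)}\times E'\to E$ is measurable. We take $E$ separable.%
\footnote{This is no restriction under the usual convention that elements of
$\L^\Phi$ are a.s.\ separably valued. By \eqref{lip} and density, there are
closed separable subspaces $\{0\}=E_0\subset E_1\subset\cdots$ such that
$F(x;\xi_0)\in E_{k+1}$ a.s.\ for each $x\in E_k^{(\infty)}$. One then works in
the closure of their union.}
We write $\|Z\|_q=(\E\|Z\|^q)^{1/q}$.

\subsection{Weak dependence}
For an integrable random variable $X$ and a $\sigma$-algebra $\M$, Dedecker and
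Prieur \cite{DP} define
\[
\tau(\M,X)=\E\sup_f\Big|\int f\,d\P_{X|\M}-\int f\,d\P_X\Big|,
\]
where $f$ ranges over the real $1$-Lipschitz functions. Give $E^l$ the norm
$\|x_1\|+\cdots+\|x_l\|$. For a process $(X_t)_{t\in\Z}$, put
$\M_s=\sigma(X_t,\,t\le s)$ and
\[
\tau(r)=\sup\Big\{\tfrac1l\,\tau\big(\M_s,(X_{t_1},\ldots,X_{t_l})\big):\
l\ge1,\ s+r\le t_1<\cdots<t_l\Big\}.
\]
The process is \emph{$\tau$-weakly dependent} if $\tau(r)\to0$.

\subsection{Orlicz spaces}
Let $\Phi:\R^+\to\R^+$ be convex and increasing, with $\Phi(0)=0$. As in
\cite{DW}, we require
\begin{equation}\label{sub}
\Phi(xy)\le\Phi(x)\Phi(y)\qquad\text{for all }x,y\ge0.
\end{equation}
Set $\|Z\|_\Phi=\inf\{c>0:\E\Phi(\|Z\|/c)\le1\}$. By monotone convergence, a
number $c>0$ satisfies $\|Z\|_\Phi\le c$ exactly when $\E\Phi(\|Z\|/c)\le1$.
The $E$-valued variables of finite norm form a Banach space $\L^\Phi$, see
\cite{KR}.

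\section{The results}\label{results}

\subsection{Assumptions}
The hypotheses are those of \cite{DW}. There are numbers $a_j\ge0$ such that,
for all $x,y\in E^{(\infty)}$,
\begin{gather}
\|F(x;\xi_0)-F(y;\xi_0)\|_\Phi\le\sum_{j\ge1}a_j\|x_j-y_j\|,\label{lip}\\
a=\sum_{j\ge1}a_j<1,\label{contr}\\
\mu_\Phi=\|F(0,0,\ldots;\xi_0)\|_\Phi<\infty.\label{mom}
\end{gather}
We put $\mu_1=\|F(0,0,\ldots;\xi_0)\|_1$. Since $F$ is only given on
$E^{(\infty)}$, the right side of \eqref{chain} is defined by continuity: it is
the limit of $F(X_{t-1},\ldots,X_{t-k},0,0,\ldots;\xi_t)$ as $k\to\infty$. We
shall see that this limit exists both a.s.\ and in $\L^\Phi$.

\subsection{Existence, moments and weak dependence}
We read the Lipschitz coefficients as probabilities. Let $J_1,J_2,\ldots$ be
iid, with $\P(J_1=j)=a_j$ for $j\ge1$ and $\P(J_1=0)=1-a$. Let $N$ be the
number of terms before the first zero, and set $S=J_1+\cdots+J_N$. Then
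$\P(N\ge k)=a^k$, so $S$ is finite. Conditioning on $J_1$ gives
\begin{equation}\label{ren}
\P(S=0)=1-a,\qquad \P(S=n)=\sum_{j\ge1}a_j\,\P(S=n-j)\quad\text{for }n\ge1.
\end{equation}

\begin{theo}\label{main}
Under \eqref{sub} and \eqref{lip}--\eqref{mom}, equation \eqref{chain} has a
stationary solution of the form $X_t=H(\xi_t,\xi_{t-1},\ldots)$, with
$\|X_0\|_\Phi\le\mu_\Phi/(1-a)$. For all $r\ge1$,
\begin{equation}\label{tau}
\tau(r)\le\frac{2\mu_1}{1-a}\,\P(S\ge r)
\le\frac{2\mu_1}{1-a}\inf_{1\le p\le r}
\Big(a^{r/p}+\frac1{1-a}\sum_{k>p}a_k\Big),
\end{equation}
and the right side tends to $0$ as $r\to\infty$.
\end{theo}

\noindent Without the middle term of \eqref{tau}, this is
\cite[Theorem 3.1]{DW}.

\begin{Rem}\label{uniq}
The solution is ergodic, being a Bernoulli shift. It is unique among the
solutions that are bounded in $\L^1$ and adapted to the innovations. Indeed, if
$X'$ is another one, lemma \ref{lem} shows that $d=\sup_t\|X_t-X'_t\|_1$
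satisfies $d\le ad$.
\end{Rem}

\begin{Rem}
The middle term improves the rates of \cite{DW}. If $a_j=O(e^{-\beta j})$ with
$\beta>0$, choose $z>1$ with $\sum a_jz^j<1$. Then
$\E z^S=(1-a)/(1-\sum a_jz^j)$ is finite, so $\tau(r)=O(z^{-r})$, in place of
$O(e^{-c\sqrt r})$. If $a_j=O(j^{-\beta})$ with $\beta>1$, note that $N=k$ and
$S\ge r$ force a step of size at least $r/k$. Hence
\[
\P(S\ge r)\le\sum_{k\ge1}k\,a^{k-1}\sum_{j\ge r/k}a_j=O(r^{1-\beta}),
\]
in place of $O((\ln r/r)^{\beta-1})$. We recall this last way of counting from
the study of LARCH$(\infty)$ models in \cite{DTW}.
\end{Rem}

\subsection{Asymptotic results}
The same induction, combined with published limit theorems, recovers the
applications in \cite[Theorem 3.2]{DW} with no condition on the decay of the
$a_j$. This way of reaching limit theorems is that of \cite{Wu11,CW}.

\begin{Cor}\label{lim}
In theorem \ref{main}, let $E=\R$ and suppose that $y^q\le K(1+\Phi(y))$ for
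some $q\in(1,2]$, some $K$ and all $y\ge0$. Put
$T_n=\sum_{i=1}^n(X_i-\E X_0)$.
\begin{description}
\item[SLLN] If $q<2$, then $n^{-1/q}T_n\to0$ a.s.
\item[CLT] If $q=2$, then $\sigma^2=\sum_{i\in\Z}\operatorname{Cov}(X_0,X_i)$
converges, and $(n^{-1/2}T_{[nt]})_t$ converges in law in $D[0,1]$ to $\sigma$
times a standard Brownian motion.
\item[SIP] If $q=2$, then on a rich enough probability space there are iid
$\mathcal N(0,\sigma^2)$ variables $Y_i$ with
$T_n-\sum_{i\le n}Y_i=o(\sqrt{n\ln\ln n})$ a.s.
\end{description}
\end{Cor}

\noindent When $a>0$, condition (3.4) of \cite{DW} forces
$\sup_{y>0}\{(xy)^{q-1}-\Phi(y)/y\}$ to be finite for some $x>0$. It therefore
implies the assumption made here on $\Phi$.

\section{An example}\label{examples}

\noindent The first inequality in \eqref{tau} cannot be improved, whatever the
values of $(a_j)$, $\mu_1$ and $r$. Take $E=\R$, $\Phi(x)=x$ and
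$F(x;z)=z+\sum_ja_jx_j$. Let $\xi_0$ equal $\mu_1/\varepsilon$ with probability
$\varepsilon$, and $0$ otherwise. By \eqref{ren} and remark \ref{uniq}, the
solution is
\[
X_t=\frac1{1-a}\sum_{n\ge0}\P(S=n)\,\xi_{t-n}.
\]
As $\xi_t=X_t-\sum_ja_jX_{t-j}$, we have $\M_0=\sigma(\xi_t,\,t\le0)$ up to null
sets. Let $W$ be the part of $X_r$ that comes from the terms $n\ge r$. Its mean
is $w=\mu_1\P(S\ge r)/(1-a)$. The test function $f(x)=x$ gives
\[
\tau(r)\ge\|\E(X_r|\M_0)-\E X_r\|_1=\E|W-w|=2\,\E(w-W)^+.
\]
The first $k$ terms of $W$ vanish with probability at least $1-k\varepsilon$,
and the mean of the others tends to $0$ as $k\to\infty$, uniformly in
$\varepsilon$. So $W\to0$ in probability as $\varepsilon\to0$. The lower bound
therefore tends to $2w$, which is the middle term of \eqref{tau}.

\section{Proofs of the main results}\label{proofs}

\subsection{Preliminaries}\label{pfprel}
We need three elementary facts. The first two correspond to lemmas 5.3 and 5.2
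of \cite{DW}, and the third is a variant of the coupling bound of \cite{DP}.

\begin{Lem}\label{lem}
\textup{(i)} $\|Z\|_1\le\|Z\|_\Phi$ for every $Z$.

\noindent\textup{(ii)} If $U,V$ are random elements of $E^{(\infty)}$ and
$(U,V)$ is independent of $\xi_t$, then
\[
\|F(U;\xi_t)-F(V;\xi_t)\|_\Phi\le\sum_{j\ge1}a_j\|U_j-V_j\|_\Phi.
\]
\textup{(iii)} If $Y$ is independent of $\M$, then $\tau(\M,X)\le2\|X-Y\|_1$.
\end{Lem}

\begin{proof}
(i) By \eqref{sub}, $\Phi(1)\ge1$. For $c>\|Z\|_\Phi$, Jensen's inequality
gives $\Phi(\|Z\|_1/c)\le1\le\Phi(1)$, so $\|Z\|_1\le c$.

(ii) Put $Z=\|F(U;\xi_t)-F(V;\xi_t)\|$ and $D=\sum_ja_j\|U_j-V_j\|$. By
\eqref{lip} and independence, $\E[\Phi(Z/D)\,|\,U,V]\le1$ on $\{D>0\}$, and
$Z=0$ a.s.\ on $\{D=0\}$. For $c>\|D\|_\Phi$, \eqref{sub} gives
\[
\E\Phi(Z/c)\le\E\big[\Phi(Z/D)\,\Phi(D/c);\,D>0\big]\le\E\Phi(D/c)\le1.
\]
Thus $\|Z\|_\Phi\le\|D\|_\Phi$, and the triangle inequality concludes.

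(iii) Insert $\int f\,d\P_{Y|\M}=\int f\,d\P_Y$ between the two integrals that
define $\tau(\M,X)$. The supremum over $f$ is then at most
$\E(\|X-Y\|\,|\,\M)+\E\|X-Y\|$.
\end{proof}

\subsection{Proof of the existence of a solution}\label{pfex}
For $s\in\Z$, start the recursion from zero at time $s$:
\[
X^s_t=0\quad\text{for }t\le s,\qquad
X^s_t=F(X^s_{t-1},X^s_{t-2},\ldots;\xi_t)\quad\text{for }t>s.
\]
Then $X^s_t=h_{t-s}(\xi_t,\ldots,\xi_{s+1})$, where the measurable function
$h_n$ depends only on $n$. With $M=\mu_\Phi/(1-a)$, we claim that
\begin{equation}\label{key}
\|X^{s-1}_t-X^s_t\|_\Phi\le M\,\P(S=t-s).
\end{equation}
Both sides vanish for $t<s$, and both equal $\mu_\Phi$ for $t=s$. For $t>s$,
lemma \ref{lem}(ii), induction on $t$ and \eqref{ren} bound the left side by
\[
M\sum_{j\ge1}a_j\,\P(S=t-j-s)=M\,\P(S=t-s).
\]

The right side of \eqref{key} is summable in $s$. Hence $X^s_t$ converges to
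some $X_t$ as $s\to-\infty$, in $\L^\Phi$ and, by lemma \ref{lem}(i), a.s.
Summing \eqref{key} gives
\begin{equation}\label{tail}
\|X_t-X^s_t\|_\Phi\le M\,\P(S\ge t-s).
\end{equation}
The case $s=t$ is the moment bound $\|X_t\|_\Phi\le M$. Let $H=\lim h_n$ where
this limit exists, and $H=0$ elsewhere. Then
$X_t=H(\xi_t,\xi_{t-1},\ldots)$ a.s., so the process is stationary.

To check \eqref{chain}, put $F_k=F(X_{t-1},\ldots,X_{t-k},0,0,\ldots;\xi_t)$.
By lemma \ref{lem}(ii), \eqref{tail} and \eqref{ren},
\[
\|F_k-X_t^{t-k-1}\|_\Phi\le M\sum_{j\le k}a_j\,\P(S>k-j)\le M\,\P(S>k).
\]
So $F_k\to X_t$ in $\L^\Phi$. The convergence also holds a.s., because the
bounds $\|F_k-F_{k-1}\|_\Phi\le Ma_k$ are summable.

\subsection{Proof of the weak dependence bound}\label{pfwd}
By lemma \ref{lem}(i), the assumptions also hold with $\Phi(x)=x$. Thus
\eqref{tail} holds in $\L^1$ with the constant $\mu_1/(1-a)$. Let
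$s+r\le t_1<\cdots<t_l$. The vector $(X^s_{t_1},\ldots,X^s_{t_l})$ is a function
of $(\xi_t)_{t>s}$, so it is independent of $\M_s$. Lemma \ref{lem}(iii) gives
\[
\frac1l\,\tau\big(\M_s,(X_{t_1},\ldots,X_{t_l})\big)
\le\frac2l\sum_{i=1}^l\|X_{t_i}-X^s_{t_i}\|_1
\le\frac{2\mu_1}{1-a}\,\P(S\ge r).
\]
Finally, to reach $r$ the walk must make at least $r/p$ steps or make a step
larger than $p$. Therefore
\[
\P(S\ge r)\le\P(N\ge r/p)+\sum_{i\ge1}\P(N\ge i,\ J_i>p)
\le a^{r/p}+\sum_{i\ge1}a^{i-1}\sum_{k>p}a_k .
\]
This is \eqref{tau}, and the choice $p=[\sqrt r\,]$ shows that its right side
tends to $0$. Theorem \ref{main} is proved.\qed

\subsection{Proof of corollary \ref{lim}}
Let $\F_t=\sigma(\xi_s,\,s\le t)$. We use the following published results. A
real process $X_t=H(\xi_t,\xi_{t-1},\ldots)$ in $\L^q$, $1<q\le2$, satisfies the
three statements of the corollary under Hannan's condition
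\begin{equation}\label{han}
\sum_{t\ge0}\|\E(X_t|\F_0)-\E(X_t|\F_{-1})\|_q<\infty.
\end{equation}
See \cite{Han,DMV} for the CLT, and \cite[Theorem 2.8 and Corollary 2.12]{Cuny}
for the SLLN and the SIP.

Let $X'$ be the solution obtained when $\xi_0$ is replaced by an independent
copy, and put $d_t=\|X_t-X'_t\|_\Phi$. Then $d_t=0$ for $t<0$, and $d_0\le2M$.
For $t>0$, lemma \ref{lem}(ii) applied to the truncations $F_k$ gives
$d_t\le\sum_ja_jd_{t-j}$. The induction that proved \eqref{key} now yields
$d_t\le2M\,\P(S=t)/(1-a)$. The term of index $t$ in \eqref{han} equals
$\|\E(X_t-X'_t|\F_0)\|_q$. It is at most $(2K)^{1/q}d_t$, since the assumption
on $\Phi$ gives $\|\cdot\|_q\le(2K)^{1/q}\|\cdot\|_\Phi$. Hence \eqref{han}
holds.\qed

\end{document}
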